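\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\Loc}{\mathsf{Loc}}
\DeclareMathOperator{\st}{st}

\title{Scalar multiplications on lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

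\begin{abstract}
An abelian lattice-ordered group can be a real vector lattice in more than one way. Conrad asked whether all such structures on a given group are conjugate, and whether the groups having at least one form a torsion class. We answer both questions in the negative. To each ordered field $K$ we attach a lattice-ordered group of piecewise affine functions, and we prove that its vector lattice structures correspond exactly to the embeddings of $\RR$ in $K$. This gives a group of cardinality $\cont$ with $2^{\cont}$ pairwise non-isomorphic vector lattice structures. Twisting the construction by a field automorphism gives a group which is the sum of two principal ideals that are vector lattices, but which is not one itself. We also show that the class is not closed under unions of increasing sequences of ideals.
\end{abstract}

\tableofcontents

\section{Introduction}

A \newword{vector lattice} is a real vector space with a compatible lattice order. Forgetting the scalars leaves an abelian \newword{lattice-ordered group}, or \newword{$\ell$-group}. When this group is archimedean, the scalar multiplication can be recovered from it. In general it cannot, and the ways of changing it were studied by Paul Conrad in \cite{Conrad}. We write $\cV$ for the class of abelian $\ell$-groups admitting at least one scalar multiplication. The following two questions of Conrad are recorded as open by Bludov, Glass, Kopytov and Medvedev \cite[Problems 1.33 and 1.38]{BGKM}.
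\begin{itemize}
\item[(I)] Is $\cV$ a torsion class?
\item[(II)] Are any two scalar multiplications on a vector lattice conjugate by a continuous $\ell$-automorphism?
\end{itemize}
\newword{Torsion classes} of $\ell$-groups were introduced by Martinez \cite{Martinez}, and torsion classes consisting of vector lattices were studied by Conrad, Lin and Nelson \cite{CLN}. The class $\cV$ is closed under ideals and quotients, so (I) asks whether a sum of ideals belonging to $\cV$ must belong to $\cV$. If so, every abelian $\ell$-group would have a largest ideal that is a vector lattice. We are not aware of an earlier solution to either question.

An arbitrary sum of ideals is built from finite sums and directed unions. Our main theorem says that $\cV$ is closed under neither operation.

\begin{theorem}\label{thm:torsion}
The class $\cV$ is not a torsion class. More precisely:
\begin{itemize}
\item[(a)] There is an abelian $\ell$-group $G\notin\cV$, with a strong unit, which is the sum of two principal ideals belonging to $\cV$.
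\item[(b)] There is an abelian $\ell$-group $H\notin\cV$ which is the union of an increasing sequence of ideals belonging to $\cV$.
\end{itemize}
\end{theorem}

The answer to (II) is negative even if continuity is not required. Write $\cont$ for the cardinality of $\RR$. The number of scalar multiplications in the next theorem is the largest possible for a group of that size.

\begin{theorem}\label{thm:conjugacy}
There is an abelian $\ell$-group of cardinality $\cont$, with a strong unit, which has $2^{\cont}$ scalar multiplications no two of which are conjugate by an $\ell$-automorphism.
\end{theorem}

Both results come from one construction. For an ordered field $K$, let $\PL(K)$ be the $\ell$-group of piecewise affine functions on the unit interval of $K$ whose values are bounded by an integer. We show that the field multiplication of $K$ can be read off from the addition and the order of $\PL(K)$. This turns questions about scalar multiplications into questions about fields.

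\begin{theorem}\label{thm:dictionary}
Let $K$ be an ordered field. The scalar multiplications on $\PL(K)$ are exactly the maps $(r,f)\mapsto\sigma(r)f$, where $\sigma:\RR\to K$ is a field embedding. Those given by $\sigma$ and $\sigma'$ are conjugate if and only if $\sigma'=\varphi\circ\sigma$ for an order-preserving automorphism $\varphi$ of $K$.
\end{theorem}

The argument is local, so a scalar multiplication that is known on one subinterval is forced on the next. We obtain Theorem~\ref{thm:torsion}(a) by closing the interval into a circle with an automorphism of $K$ as monodromy. Each arc of the circle then carries a scalar multiplication, but none survives a full turn.

Several ingredients are classical. Piecewise linear functions are the standard model of free vector lattices, following Baker \cite{Baker} and Beynon \cite{Beynon}. The ring of operators that we compute is an additive version of the ideal centre of an ordered vector space \cite{Wils}. The fact that a power series ring can have many coefficient fields goes back at least to Cohen \cite{Cohen}, and exponentiating a derivation is a standard way to produce them.

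Section~\ref{sec:background} collects what we need about $\ell$-groups and ordered fields. In Section~\ref{sec:PL} we study $\PL(K)$ and prove Theorem~\ref{thm:dictionary}. We prove Theorem~\ref{thm:conjugacy} in Section~\ref{sec:conjugacy} and Theorem~\ref{thm:torsion} in Section~\ref{sec:twist}. We work in ZFC throughout.

\section{Background}\label{sec:background}

\subsection{Lattice-ordered groups}

All $\ell$-groups below are abelian and written additively; a general reference is \cite{Darnel}. Put $g^+=g\vee0$ and $g^-=(-g)\vee0$, so that $g=g^+-g^-$ and $|g|=g^++g^-$.

\begin{definition}
An \newword{ideal} (or convex $\ell$-subgroup) of $G$ is a subgroup $A$ such that $g\in A$ and $|h|\le|g|$ imply $h\in A$. The \newword{principal ideal} generated by $g$ is
\[ G(g)=\{h\in G : |h|\le n|g|\text{ for some }n\in\NN\}. \]
An element $u\ge0$ is a \newword{strong unit} if $G(u)=G$.
\end{definition}

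A sum of ideals is an ideal, and the quotient by an ideal is an $\ell$-group. A class of abelian $\ell$-groups is a \newword{torsion class} if it is closed under isomorphisms, ideals and quotients, and contains every $\ell$-group that is a sum of ideals belonging to the class.

\subsection{Scalar multiplications and local operators}

\begin{definition}
A \newword{scalar multiplication} on $G$ is a map $\RR\times G\to G$, written $(r,g)\mapsto r\cdot g$, which makes the group $G$ a real vector space and satisfies $r\cdot g\ge0$ whenever $r\ge0$ and $g\ge0$. Two scalar multiplications $\cdot$ and $*$ are \newword{conjugate} if some $\ell$-automorphism $\Phi$ of $G$ satisfies $\Phi(r\cdot g)=r*\Phi(g)$ for all $r$ and $g$.
\end{definition}

Thus two scalar multiplications are conjugate exactly when the resulting vector lattices are isomorphic.

Recall that a \newword{derivation} of a field is an additive map $D$ from the field to itself with $D(ab)=aD(b)+bD(a)$. The field $\RR$ has nonzero derivations. Indeed, if $B$ is a transcendence basis of $\RR$ over $\QQ$, then any partial derivative on $\QQ(B)$ extends to the algebraic extension $\RR$ \cite[Chapter VIII, \S5]{Lang}.

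\begin{example}\label{ex:plane}
Order $\RR^2$ lexicographically, with the first coordinate dominant, and let $D$ be a nonzero derivation of $\RR$. Then
\[ r*(a,b)=(ra,\;rb+D(r)a) \]
is a scalar multiplication different from the usual one. The two are conjugate by the $\ell$-automorphism $(a,b)\mapsto(a,b+D(a))$.
\end{example}

\begin{definition}
A \newword{local operator} on $G$ is a group endomorphism that maps every ideal into itself. The local operators form a ring under addition and composition, denoted $\Loc(G)$.
\end{definition}

\begin{lemma}\label{lem:scalarlocal}
A scalar multiplication on $G$ gives a unital ring homomorphism $\RR\to\Loc(G)$, sending $r$ to the map $g\mapsto r\cdot g$. In particular, $\cV$ is closed under ideals and quotients.
\end{lemma}
\begin{proof}
If $|r|\le n$, then $-ng^{\pm}\le r\cdot g^{\pm}\le ng^{\pm}$. Hence $|r\cdot g|\le n|g|$, so $r\cdot g$ lies in every ideal containing $g$. It follows that ideals are subspaces, and the scalar multiplication passes to ideals and quotients.
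\end{proof}

\begin{remark}
Let $\cdot$ and $*$ be two scalar multiplications, let $g\ge0$, and let $q<r<q'$ with $q,q'$ rational. Both $r\cdot g$ and $r*g$ lie between $qg$ and $q'g$. Therefore $n\,|r\cdot g-r*g|\le g$ for every $n$. This is why an archimedean $\ell$-group has at most one scalar multiplication, and why our examples must contain infinitesimals.
\end{remark}

\subsection{Ordered fields}

Let $K$ be an ordered field. An element of $K$ is \newword{finite} if its absolute value is at most some integer, and \newword{infinitesimal} if its absolute value is less than every positive rational. The finite elements form a convex subring $\cO$, whose field of fractions is $K$. The \newword{standard part}
\[ \st:\cO\to\RR,\qquad \st(c)=\sup\{q\in\QQ: q<c\}, \]
is an order-preserving ring homomorphism, and its kernel is the set of infinitesimals. Every order-preserving automorphism of $K$ maps $\cO$ onto itself.

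\begin{lemma}\label{lem:embedding}
Any field embedding $\sigma:\RR\to K$ is order-preserving, takes values in $\cO$, and satisfies $\st(\sigma(r))=r$ for all $r\in\RR$.
\end{lemma}
\begin{proof}
Positive real numbers are squares, so $\sigma$ preserves the order. Since $\sigma$ fixes $\QQ$, the elements $r$ and $\sigma(r)$ exceed the same rational numbers.
\end{proof}

\subsection{Laurent series}\label{subsec:laurent}

Let $k$ be an ordered field with a derivation $D$. We order the field of Laurent series $k((t))$ by the sign of the coefficient of lowest degree, so that $t$ is positive and smaller than every positive element of $k$. Applying $D$ to each coefficient extends it to a derivation of $k((t))$, also denoted $D$. For an integer $\lambda$, define
\[ \exp(\lambda tD)(c)=\sum_{m\ge0}\frac{\lambda^mt^m}{m!}D^m(c). \]

\begin{lemma}\label{lem:exp}
The map $\exp(\lambda tD)$ is an order-preserving automorphism of $k((t))$ commuting with $D$, and $\exp(\lambda tD)\exp(\mu tD)=\exp((\lambda+\mu)tD)$. If $\lambda\ne0$, then it fixes $c$ if and only if $D(c)=0$.
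\end{lemma}
\begin{proof}
The map $D$ commutes with multiplication by $t$ and does not lower the $t$-adic order. So the series converges and the resulting map commutes with $D$. The Leibniz rule shows that the map is multiplicative, and the binomial theorem gives the composition law. In particular it is invertible. It does not change the lowest term of a series, so it preserves the order. Finally, if $\lambda\neq0$ and $D(c)\ne0$, then $\exp(\lambda tD)(c)-c$ has the same lowest term as $\lambda tD(c)$, and is therefore nonzero.
\end{proof}

From now on, fix a nonzero derivation $D$ of $\RR$. Define ordered fields
\[ K_0=\RR,\qquad K_n=K_{n-1}((t_n)),\qquad K_\infty=\bigcup_{n\ge0}K_n, \]
and extend $D$ to all of them as above.

\begin{lemma}\label{lem:noconstants}
There is no field embedding $\sigma:\RR\to K_\infty$ with $D(\sigma(r))=0$ for all $r\in\RR$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:embedding}, and since $D$ is nonzero on $\RR$, it suffices to show that a finite element $c\in K_n$ with $D(c)=0$ has $D(\st(c))=0$. We use induction on $n$, the case $n=0$ being trivial. Since $c$ is finite, it involves no negative powers of $t_n$. It therefore differs by an infinitesimal from its constant term $c_0\in K_{n-1}$. So $c_0$ is finite and $\st(c_0)=\st(c)$. Moreover $D(c_0)=0$, because $D$ acts on each coefficient separately. The inductive hypothesis applies to $c_0$.
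\end{proof}

\section{Piecewise affine functions}\label{sec:PL}

Throughout this section $K$ is an ordered field with ring of finite elements $\cO$. Intervals are taken in $K$, and always have distinct endpoints.

\begin{definition}
Let $J=[s,s']$ be an interval. A function $f:J\to K$ is \newword{piecewise affine} if there are finitely many points $s=s_0<s_1<\dots<s_m=s'$ such that, on each closed interval $[s_{i-1},s_i]$, it has the form $x\mapsto\alpha_ix+\beta_i$ with $\alpha_i,\beta_i\in K$. These intervals are the \newword{pieces} of $f$. We write $\PL(J)$ for the set of piecewise affine functions $J\to\cO$, and $\PL(K)$ for $\PL([0,1])$.
\end{definition}

The difference of two affine functions changes sign at most once, and does so at a point of $K$. Hence $\PL(J)$ is an $\ell$-group under the pointwise operations. The constant function $1$ is a strong unit, and $\PL(J)$ is closed under multiplication by elements of $\cO$.

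\begin{example}
If $t\in K$ is a positive infinitesimal, then $x\mapsto\min(x/t,1)$ belongs to $\PL(K)$. The values of our functions are finite, but their slopes need not be. This freedom is used in the next proof.
\end{example}

\subsection{Local operators are constant}

\begin{proposition}\label{prop:rigid}
Let $T:\PL(J)\to\PL(J)$ be an additive map such that $f(x)=0$ implies $(Tf)(x)=0$, for all $f\in\PL(J)$ and $x\in J$. Then there is $c\in\cO$ with $Tf=cf$ for all $f$.
\end{proposition}
\begin{proof}
After an affine change of variable we may assume that $J=[0,1]$. For $b\in\cO$, let $h_b$ be the image under $T$ of the constant function $b$. An additive map between $\QQ$-vector spaces is $\QQ$-linear, so $h_{qb}=qh_b$ for $q\in\QQ$. The function $f-f(x)$ vanishes at $x$, so the hypothesis gives
\begin{equation}\label{eq:pointwise}
(Tf)(x)=h_{f(x)}(x)\qquad\text{for all }f\text{ and }x.
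\end{equation}

We first show that each $h_b$ is constant. Let $[s,s+\delta]$ be a piece of $h_b$, and write $h_b(s+y\delta)=\alpha+\beta y$ for $y\in[0,1]$. Let $f\in\PL(J)$ be the function which is $0$ to the left of $s$, is $b$ to the right of $s+\delta$, and satisfies $f(s+y\delta)=by$ for $y\in[0,1]$. For every rational $q\in[0,1]$, equation \eqref{eq:pointwise} gives
\[ (Tf)(s+q\delta)=h_{qb}(s+q\delta)=\alpha q+\beta q^2. \]
The function $Tf$ has only finitely many pieces, so one of them contains three of the points $s+q\delta$. The polynomial $\alpha y+\beta y^2$ thus agrees with an affine function at three points, which forces $\beta=0$. So $h_b$ is constant on each piece. Consecutive pieces share an endpoint, so $h_b$ is constant.

Let $\psi(b)$ be the value of $h_b$. Then $\psi:\cO\to\cO$ is additive, and \eqref{eq:pointwise} says that $Tf=\psi\circ f$. Taking $f(x)=x$ shows that $\psi$ is piecewise affine on $[0,1]$. Since $\psi(0)=0$, we have $\psi(y)=cy$ on the first piece $[0,\delta]$, for some $c\in K$. If $[s,s']$ is any piece and $y=\min(\delta,s'-s)$, then
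\[ \psi(s+y)-\psi(s)=\psi(y)=cy. \]
So every piece has slope $c$, and $\psi(y)=cy$ on all of $[0,1]$. In particular $c=\psi(1)\in\cO$. Every element of $\cO$ is an integer multiple of an element of $[0,1]$, so $\psi$ is multiplication by $c$.
\end{proof}

We will apply this to subgroups of $\PL(K)$ in the following form.

\begin{corollary}\label{cor:local}
Let $G$ be an $\ell$-subgroup of $\PL(K)$, and let $J\subseteq[0,1]$ be an interval such that the restriction map $G\to\PL(J)$ is surjective. For each $T\in\Loc(G)$ there is $c\in\cO$ such that $(Tf)(x)=cf(x)$ for all $f\in G$ and $x\in J$. If two such intervals have a point in common, then they give the same constant $c$.
\end{corollary}
\begin{proof}
The kernel of the restriction map is an ideal of $G$, so $T$ induces an additive map on $\PL(J)$. For each $x\in J$, the functions in $G$ that vanish at $x$ also form an ideal. So the induced map satisfies the hypothesis of Proposition~\ref{prop:rigid}. For the last assertion, evaluate $Tf$ at a common point $x$, where $f\in G$ is chosen with $f(x)=1$.
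\end{proof}

\subsection{Recovering the field}

Multiplication by $c\in\cO$ is a local operator on $\PL(K)$, since $|cf|\le n|f|$ whenever $|c|\le n$. Together with Corollary~\ref{cor:local}, this identifies the ring of local operators:
\begin{equation}\label{eq:loc}
\Loc(\PL(K))=\cO.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dictionary}]
By Lemma~\ref{lem:scalarlocal} and \eqref{eq:loc}, every scalar multiplication has the form $(r,f)\mapsto\sigma(r)f$ for a unital ring homomorphism $\sigma:\RR\to\cO$. Conversely, Lemma~\ref{lem:embedding} shows that every field embedding $\RR\to K$ defines a scalar multiplication in this way.

Suppose that an $\ell$-automorphism $\Phi$ conjugates the scalar multiplication of $\sigma$ to that of $\sigma'$. As $\Phi$ permutes the ideals, $T\mapsto\Phi T\Phi^{-1}$ is an automorphism of the ring $\Loc(\PL(K))$. By \eqref{eq:loc} it is a ring automorphism $\varphi$ of $\cO$, and $\varphi\circ\sigma=\sigma'$. An element $c\in\cO$ is nonnegative exactly when multiplication by $c$ sends nonnegative functions to nonnegative functions. Hence $\varphi$ preserves the order, and it extends to an order-preserving automorphism of the fraction field $K$.

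Conversely, let $\varphi$ be an order-preserving automorphism of $K$ with $\sigma'=\varphi\circ\sigma$. The operation $f\mapsto\varphi\circ f\circ\varphi^{-1}$ sends the affine function $\alpha x+\beta$ to $\varphi(\alpha)x+\varphi(\beta)$. It is therefore an $\ell$-automorphism of $\PL(K)$, and it conjugates the first scalar multiplication to the second.
\end{proof}

\begin{example}
Let $K=\RR(t)$, with $t$ a positive infinitesimal, and let $\sigma:\RR\to K$ be an embedding. For $r>0$, the rational function $\sigma(r)$ has an $n$th root in $K$ for every $n$. So it has no zeros or poles and is constant. By Lemma~\ref{lem:embedding}, $\sigma$ is the inclusion. Thus $\PL(\RR(t))$ has exactly one scalar multiplication, although it is not archimedean.
\end{example}

\section{Non-conjugate scalar multiplications}\label{sec:conjugacy}

In this section $K$ is the real closure of $\RR(t)$, where $t$ is a positive infinitesimal. Both $K$ and $\PL(K)$ have cardinality $\cont$. By Theorem~\ref{thm:dictionary}, our task is to find many embeddings $\RR\to K$ lying in different orbits of the automorphism group of $K$.

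A transcendence basis $B$ of $\RR$ over $\QQ$ has cardinality $\cont$. Choose one and split it into infinite sequences
\[ B_\alpha=\{b_{\alpha,0},b_{\alpha,1},b_{\alpha,2},\dots\}\qquad(\alpha\in\Lambda), \]
where $|\Lambda|=\cont$.

\begin{lemma}\label{lem:sigmaY}
For each $Y\subseteq\Lambda$ there is a field embedding $\sigma_Y:\RR\to K$ with
\[ \sigma_Y(b_{\alpha,n})=\begin{cases} b_{\alpha,n}+t\,b_{\alpha,n+1}&\text{if }\alpha\in Y,\\ b_{\alpha,n}&\text{if }\alpha\notin Y.\end{cases} \]
\end{lemma}
\begin{proof}
The formula defines a ring homomorphism $\QQ[B]\to\cO$ whose composite with $\st$ is the inclusion of $\QQ[B]$ in $\RR$. It therefore sends positive elements to positive elements, and extends to an order-preserving embedding of $\QQ(B)$. By the Artin--Schreier theorem, an order-preserving embedding of an ordered field in a real closed field extends to its real closure \cite[Chapter XI, \S2]{Lang}. The real closure of $\QQ(B)$ is $\RR$.
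\end{proof}

We tell these embeddings apart with the following invariant.

\begin{definition}
An embedding $\rho:\RR\to K$ is \newword{large} if $K$ has transcendence degree $1$ over $\rho(\RR)$. A subset $S\subseteq\RR$ is \newword{tame} for an embedding $\sigma$ if some large embedding agrees with $\sigma$ on $S$.
\end{definition}

If $\varphi$ is an automorphism of $K$ and $\rho$ is large, then $\varphi\circ\rho$ is large. Hence $\sigma$ and $\varphi\circ\sigma$ have the same tame sets.

\begin{proposition}\label{prop:tame}
The set $B_\alpha$ is tame for $\sigma_Y$ if and only if $\alpha\notin Y$.
\end{proposition}
\begin{proof}
If $\alpha\notin Y$, then $\sigma_Y$ agrees on $B_\alpha$ with the inclusion $\RR\subseteq K$, which is large.

Now let $\alpha\in Y$, and abbreviate $b_{\alpha,n}$ to $b_n$. Suppose that $\rho$ is a large embedding with
\begin{equation}\label{eq:shift}
\rho(b_n)=b_n+t\,b_{n+1}\qquad\text{for all }n\geq 0.
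\end{equation}
For a polynomial $P$ with real coefficients, let $P^\rho$ be the result of applying $\rho$ to its coefficients.

The element $t$ is transcendental over $\rho(\RR)$. Indeed, a nonzero $P\in\RR[X]$ can be written as $X^mP_1$ with $P_1(0)\ne0$, and then $P_1^\rho(t)$ has standard part $P_1(0)$ by Lemma~\ref{lem:embedding}. Since $\rho$ is large, it follows that $K$ is algebraic over $\rho(\RR)(t)$. So there is a finitely generated subfield $F\subseteq\RR$ such that $b_0$ is algebraic over $\rho(F)(t)$. Let $E$ be the field of all elements of $K$ that are algebraic over $\rho(F)(t)$.

We claim that $\st(c)$ is algebraic over $F$ for every finite $c\in E$. Choose a nonzero $P\in F[X,Z]$ with $P^\rho(t,c)=0$. After dividing by a power of $X$, we may assume that $P(0,Z)$ is a nonzero polynomial. Taking standard parts gives $P(0,\st(c))=0$, which proves the claim.

Suppose that $b_n\in E$. By the claim, $b_n=\st(b_n)$ is algebraic over $F$. So $\rho(b_n)$ is algebraic over $\rho(F)$ and belongs to $E$. Equation \eqref{eq:shift} then gives $b_{n+1}\in E$. By induction every $b_n$ lies in $E$, and so every $b_n$ is algebraic over $F$. This is impossible, because the $b_n$ are algebraically independent and $F$ has finite transcendence degree over $\QQ$.
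\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjugacy}]
By Proposition~\ref{prop:tame}, distinct subsets $Y\subseteq\Lambda$ give embeddings $\sigma_Y$ with different tame sets. No two of these embeddings differ by an automorphism of $K$. By Theorem~\ref{thm:dictionary}, they define $2^{\cont}$ pairwise non-conjugate scalar multiplications on $\PL(K)$.
\end{proof}

\section{Twisted functions}\label{sec:twist}

We now impose matching conditions on piecewise affine functions. Each condition identifies the values at two points by means of a field automorphism, and forces local operators to be fixed by that automorphism.

\subsection{A sum of two ideals}

\begin{definition}
Let $\tau$ be an order-preserving automorphism of an ordered field $K$. Define
\[ G_\tau=\{f\in\PL(K): f(1)=\tau(f(0))\}. \]
\end{definition}

Since $\tau$ is additive and preserves the order, $G_\tau$ is an $\ell$-subgroup of $\PL(K)$. It contains the strong unit $1$.

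\begin{proposition}\label{prop:circle}
The local operators on $G_\tau$ are exactly the multiplications by elements $c\in\cO$ with $\tau(c)=c$.
\end{proposition}
\begin{proof}
Such multiplications clearly preserve $G_\tau$ and are local. Conversely, any $g\in\PL([0,\frac12])$ extends to an element of $G_\tau$, by interpolating affinely between the value $g(\frac12)$ at $\frac12$ and the value $\tau(g(0))$ at $1$. Using $\tau^{-1}$, we likewise see that $G_\tau$ restricts onto $\PL([\frac12,1])$. By Corollary~\ref{cor:local}, a local operator $T$ is multiplication by a single constant $c\in\cO$. The constant function $c=T(1)$ belongs to $G_\tau$, so $\tau(c)=c$.
\end{proof}

\begin{proposition}\label{prop:cover}
If $K$ contains $\RR$, then $G_\tau$ is the sum of two principal ideals belonging to $\cV$.
\end{proposition}
\begin{proof}
Consider the ideals
\[ A=\{f\in G_\tau: f(0)=0\},\qquad A'=\{f\in G_\tau: f(\tfrac12)=0\}. \]
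A function in $A$ vanishes at both $0$ and $1$, so $A$ is closed under pointwise multiplication by real numbers. Thus $A\in\cV$.

For $r\in\RR$ and $f\in A'$, define
\[ (r*f)(x)=\begin{cases} r\,f(x)&\text{if }x\le\frac12,\\ \tau(r)\,f(x)&\text{if }x\ge\frac12.\end{cases} \]
The two formulas agree at $\frac12$, where both give $0$. Also
\[ (r*f)(1)=\tau(r)\,\tau(f(0))=\tau\bigl((r*f)(0)\bigr), \]
so $r*f\in A'$. The restriction of $\tau$ to $\RR$ is an order-preserving ring homomorphism, so $*$ is a scalar multiplication. Thus $A'\in\cV$.

Let $a(x)=1-|2x-1|$ and $a'(x)=|2x-1|$. Then $a\in A$ and $a'\in A'$, so the principal ideals $G_\tau(a)$ and $G_\tau(a')$ belong to $\cV$ by Lemma~\ref{lem:scalarlocal}. Their sum is an ideal containing the strong unit $a+a'=1$. It is therefore all of $G_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}(a)]
Take $K=K_1=\RR((t_1))$ and $\tau=\exp(t_1D)$, as in Section~\ref{subsec:laurent}. By Proposition~\ref{prop:cover}, the group $G=G_\tau$ is a sum of two principal ideals in $\cV$. If $G$ had a scalar multiplication, then Lemma~\ref{lem:scalarlocal} and Proposition~\ref{prop:circle} would give an embedding $\sigma:\RR\to K_1$ whose image is fixed pointwise by $\tau$. By Lemma~\ref{lem:exp} we would have $D(\sigma(r))=0$ for all $r$, contrary to Lemma~\ref{lem:noconstants}.
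\end{proof}

\subsection{An increasing union of ideals}

For the second example we need infinitely many matching conditions, any finite number of which are compatible with a scalar multiplication. We work in $K=K_\infty$.

For $i\ge1$, let $S_i$ be the automorphism of $K_i$ given by
\[ S_i\Bigl(\sum_m a_mt_i^m\Bigr)=\sum_m2^ma_mt_i^m\qquad(a_m\in K_{i-1}), \]
and put $\tau_i=\exp(-t_iD)\circ S_i$. This is an order-preserving automorphism of $K_i$ commuting with $D$. Extend it to $K_{i+1},K_{i+2},\dots$ in turn, by applying it to each coefficient. The result is an order-preserving automorphism of $K_\infty$ commuting with $D$, which we still call $\tau_i$.

\begin{lemma}\label{lem:tower}
For each $n$ there is an embedding $\sigma_n:\RR\to K_\infty$ whose image is fixed pointwise by $\tau_1,\dots,\tau_n$. There is no embedding whose image is fixed pointwise by every $\tau_i$.
\end{lemma}
\begin{proof}
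Let $\sigma_0$ be the identity of $K_0=\RR$, and define $\sigma_n:\RR\to K_n$ by $\sigma_n=\exp(t_nD)\circ\sigma_{n-1}$. Fix $r\in\RR$ and write $a=\sigma_{n-1}(r)\in K_{n-1}$, so that
\[ \sigma_n(r)=\sum_{m\ge0}\frac{D^m(a)}{m!}\,t_n^m. \]
If $i<n$, then $\tau_i$ fixes $a$ by induction. It commutes with $D$, so it fixes every coefficient of this series and hence the series itself. For $i=n$, we have $S_n(\sigma_n(r))=\exp(2t_nD)(a)$. Therefore
\[ \tau_n(\sigma_n(r))=\exp(-t_nD)\exp(2t_nD)(a)=\sigma_n(r). \]
This proves the first assertion.

Now suppose that $c\in K_\infty$ is fixed by every $\tau_i$, and choose $n$ with $c\in K_n$. Then $S_{n+1}$ fixes $c$, so $\exp(-t_{n+1}D)$ fixes $c$ as well. By Lemma~\ref{lem:exp}, $D(c)=0$. The second assertion now follows from Lemma~\ref{lem:noconstants}.
\end{proof}

Put $x_j=j/(j+1)$ for $j\ge0$, so that $0=x_0<x_1<x_2<\dots<1$.

\begin{definition}
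Let $H$ be the set of functions $f\in\PL(K_\infty)$ which vanish on $[x_j,1]$ for some $j$, and which satisfy
\begin{equation}\label{eq:match}
f(x_{2i})=\tau_i(f(x_{2i-1}))\qquad\text{for all }i\ge1.
\end{equation}
Let $H_n$ be the set of functions in $H$ that vanish on $[x_{2n+1},1]$.
\end{definition}

Then $H$ is an $\ell$-subgroup of $\PL(K_\infty)$, and $H_1\subseteq H_2\subseteq\cdots$ are ideals whose union is $H$.

\begin{proposition}\label{prop:chain}
Every local operator on $H$ is multiplication by an element $c\in\cO$ that is fixed by all the $\tau_i$.
\end{proposition}
\begin{proof}
Let $y_j$ be the midpoint of $x_j$ and $x_{j+1}$. Put $J_0=[0,y_0]$, and $J_j=[y_{j-1},y_j]$ for $j\ge1$. The only point $x_k$ lying in $J_j$ is $x_j$.

We check that $H$ restricts onto $\PL(J_j)$. Let $g\in\PL(J_j)$. If $j\ge1$, then exactly one equation in \eqref{eq:match} involves $x_j$, and it involves one other point $x_{j\pm1}$. Assign to that point the value which the equation dictates. Assign the value $0$ to every other $x_k$ with $k\ne j$. Now extend $g$ to $[0,x_{j+2}]$ by affine interpolation between the endpoints of $J_j$ and the assigned points, and extend it by $0$ on $[x_{j+2},1]$. The resulting function belongs to $H$.

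Let $T\in\Loc(H)$. Consecutive intervals $J_j$ share an endpoint, so Corollary~\ref{cor:local} gives a single $c\in\cO$ with $Tf=cf$ on every $J_j$. A point of $[0,1]$ lying in no $J_j$ exceeds every $x_j$, and all functions in $H$ vanish there. Hence $Tf=cf$ everywhere.

Finally, given $i$, choose $f\in H$ with $f(x_{2i-1})=1$. Then $f(x_{2i})=1$, and equation \eqref{eq:match} for the function $cf\in H$ says that $\tau_i(c)=c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}(b)]
Let $f\in H_n$ and $r\in\RR$. The function $\sigma_n(r)f$ satisfies \eqref{eq:match} for $i\le n$, because $\tau_i$ fixes $\sigma_n(r)$. It satisfies \eqref{eq:match} for $i>n$, because both sides are zero. So $(r,f)\mapsto\sigma_n(r)f$ is a scalar multiplication on $H_n$, and $H_n\in\cV$.

By Lemma~\ref{lem:scalarlocal} and Proposition~\ref{prop:chain}, a scalar multiplication on $H$ would give an embedding $\RR\to K_\infty$ whose image is fixed pointwise by every $\tau_i$. Lemma~\ref{lem:tower} rules this out, so $H\notin\cV$.
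\end{proof}

\begin{remark}
One can ask question (I) for vector lattices over any subfield $F\subseteq\RR$. If $F$ contains a transcendental number, choose $D$ to be nonzero on $F$. An $F$-vector lattice structure on $G$ or $H$ would give an order-preserving embedding $\sigma:F\to K_\infty$ with $D\circ\sigma=0$, and the proof of Lemma~\ref{lem:noconstants} excludes this. So the answer is again negative. Derivations vanish on algebraic numbers, so these examples do not decide the question for fields such as $\QQ(\sqrt2)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Baker}
K.~A. Baker.
\newblock Free vector lattices.
\newblock \emph{Canad. J. Math.}, 20:58--66, 1968.

\bibitem{Beynon}
W.~M. Beynon.
\newblock Duality theorems for finitely generated vector lattices.
\newblock \emph{Proc. London Math. Soc. (3)}, 31:114--128, 1975.

\bibitem{BGKM}
V.~V. Bludov, A.~M.~W. Glass, V.~M. Kopytov, and N.~Ya. Medvedev.
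\newblock Unsolved problems in ordered and orderable groups.
\newblock arXiv:0906.2621, 2009.

\bibitem{Cohen}
I.~S. Cohen.
\newblock On the structure and ideal theory of complete local rings.
\newblock \emph{Trans. Amer. Math. Soc.}, 59:54--106, 1946.

\bibitem{Conrad}
P.~F. Conrad.
\newblock Changing the scalar multiplication on a vector lattice.
\newblock \emph{J. Austral. Math. Soc. Ser. A}, 20:332--347, 1975.

\bibitem{CLN}
P.~F. Conrad, S.~M. Lin, and D.~G. Nelson.
\newblock Torsion classes of vector lattices.
\newblock In \emph{Ordered Algebraic Structures (Gainesville, 1991)}. Kluwer, 1993.

\bibitem{Darnel}
M.~R. Darnel.
\newblock \emph{Theory of Lattice-Ordered Groups}.
\newblock Marcel Dekker, 1995.

\bibitem{Lang}
S.~Lang.
\newblock \emph{Algebra}.
\newblock Revised third edition, Springer, 2002.

\bibitem{Martinez}
J.~Martinez.
\newblock Torsion theory for lattice-ordered groups.
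\newblock \emph{Czechoslovak Math. J.}, 25:284--299, 1975.

\bibitem{Wils}
W.~Wils.
\newblock The ideal center of partially ordered vector spaces.
\newblock \emph{Acta Math.}, 127:41--77, 1971.

\end{thebibliography}

\end{document}
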